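\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of Cheng's theorem]{A short proof of Cheng's theorem on scalar curvature integrals in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cheng showed that nonnegative Ricci curvature and a pole do not force the normalized scalar curvature integrals of a complete four-manifold to be bounded. We give a short, self-contained proof. The cross-sections come from a single explicit path of metrics on $\Sph^3$, and their loss of volume supplies the radial Ricci curvature. No gluing is needed, and the resulting metric on $\R^4$ has positive Ricci curvature everywhere.
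\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a complete noncompact Riemannian manifold $(M^n,g)$ with $\Ric_g\geq0$. To the geodesic ball $B_q(R)$ one attaches the scale-invariant quantity
\[
 \mathcal Q_{g,q}(R)=R^{2-n}\int_{B_q(R)}\Scal_g\dd V_g .
\]
The scalar case of a problem of Yau~\cite[Problem~9]{Yau1992} asks whether it stays bounded as $R\to\infty$.

Recall that $p\in M$ is a \emph{pole} when $\exp_p$ maps $T_pM$ diffeomorphically onto $M$. The \emph{asymptotic volume ratio} is $\AVR_q(g)=\lim_{R\to\infty}\Vol_gB_q(R)/(\omega_nR^n)$, where $\omega_n$ is the volume of the unit ball of $\R^n$. If $n=3$ and there is a pole, then $\mathcal Q_{g,q}(R)\to8\pi(1-\AVR_q(g))$ by a theorem of Xu~\cite{Xu2024}. Cheng~\cite[Thm.~1.1]{Cheng2026} discovered that in dimension four a pole gives no bound at all. We reprove his theorem in the following form.

\begin{theorem}\label{thm:main}
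The space $\R^4$ carries a smooth complete metric $G$ which has a pole and satisfies $\Ric_G>0$ everywhere, such that for every $q\in\R^4$
\[
 \AVR_q(G)=0\qquad\text{and}\qquad
 \lim_{R\to\infty}R^{-2}\int_{B_q(R)}\Scal_G\dd V_G=+\infty .
\]
\end{theorem}

This contains the statement in~\cite{Cheng2026}, where the Ricci tensor is nonnegative everywhere and positive outside a compact set.

\subsection*{The mechanism of the proof}

The general plan is Cheng's. One finds torus-invariant metrics on $\Sph^3$ with a uniform positive Ricci lower bound and a very long core circle. A flux identity, used also by Hao--Zhu~\cite[Section~2]{HaoZhu2026}, turns the length of this circle into total scalar curvature. These spheres then become the slices of a slowly varying cone
\[
 G=\mathrm dr^2+\rho(r)^2h_{s(r)},
\]
in the manner of Perelman~\cite{Perelman1997} and Colding--Naber~\cite[Lemma~2.1]{ColdingNaber2013}. Two changes shorten the argument.

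The first concerns the slices. We deform the round metric by shrinking the direction normal to the torus orbits and stretching the orbits, so that the volume form is unchanged. Then we rescale one angle by a constant to close the metric smoothly. This gives a path $h_s$, $s\geq0$, defined by the one formula \eqref{eq:slices}, which starts at the round metric $\gamma$ and satisfies
\[
 \Ric_{h_s}\geq h_s,\qquad \mathrm dV_{h_s}=e^{-3s}\dd V_\gamma,\qquad
 \int_{\Sph^3}\Scal_{h_s}\dd V_{h_s}\geq4\pi^2e^s .
\]
The connecting path, the volume monotonicity estimate and the Moser-type change of coordinates in~\cite[Section~3]{Cheng2026} are therefore not needed.

The second concerns the radial direction. Cheng observes that the contraction of the volume form contributes a nonnegative term to the radial Ricci curvature. He discards this term and absorbs the errors by the concavity of $\rho$, which is matched to a double-logarithmic speed along the path. We keep the term. It is linear in the speed, whereas the radial error and the square of the mixed Ricci term are quadratic, so it dominates both at low speed. We can then take $\rho=\frac12(r+\arctan r)$ all the way to the origin, and there is no cap to attach.

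\subsection*{Related results}

Hao--Zhu~\cite{HaoZhu2026} and Xu~\cite{Xu2026} independently answered Yau's question negatively by metrics of positive Ricci curvature on $\R^3$. The upper limit of $\mathcal Q$ is infinite in the first example, and the limit is infinite in the second. By~\cite{Xu2024} neither has a pole, so their products with a line do not give Cheng's theorem.

The logarithmic profile of our slices already occurs in Xu's work. After a change of variables, $-\log(1-\tau u)$ is the function $q$ of~\cite[Section~2]{Xu2026}. There $1/q$ enters the meridian coefficient of a family of two-spheres, and a fractional power of $1+q$ enters the coefficient of $\mathrm dr^2$. Here a fractional power multiplies the torus orbits, and the coefficient of $\mathrm dr^2$ stays equal to one, which produces the pole.

If the sectional curvature is nonnegative, $\mathcal Q$ is bounded by a dimensional constant by Petrunin's estimate~\cite{Petrunin2009}. Hu~\cite{Hu2026} finds the best such constant for balls centered at a pole.

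Section~\ref{sec:slices} treats the slices and Section~\ref{sec:ambient} the Ricci tensor of $G$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:balls}. The proofs use only textbook facts, for which we refer to~\cite{Petersen2016}.

\section{Toric three-spheres with a logarithmic profile}\label{sec:slices}

Write the points of $\Sph^3\subset\mathbb C^2$ as $(\zeta_1,\zeta_2)=(\sqrt u\,e^{i\theta},\sqrt v\,e^{i\phi})$, where $0\leq u\leq1$ and $v=1-u$. The unit round metric and its volume form are
\[
 \gamma=\frac{\mathrm du^2}{4uv}+u\dd\theta^2+v\dd\phi^2,\qquad
 \mathrm dV_\gamma=\tfrac12\dd u\dd\theta\dd\phi .
\]
In this section a prime means $\partial/\partial u$.

\subsection{The metrics and their smoothness}
For $s\geq0$ put $\tau=1-\exp(3-3e^{4s})\in[0,1)$ and
\[
 L=1-\frac13\log(1-\tau u),\qquad
 m=vL'=\frac13\Bigl(1-\frac{1-\tau}{1-\tau u}\Bigr).
\]
Both functions are smooth in $(s,u)\in[0,\infty)\times[0,1]$, and
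\begin{equation}\label{eq:profile}
 L(0)=1,\qquad L(1)=e^{4s},\qquad L'\geq0,\qquad
 0\leq m\leq\tfrac13,\qquad m'\leq0 .
\end{equation}
On $0<u<1$ define
\begin{equation}\label{eq:slices}
 h_s=\frac{\mathrm du^2}{4uvL}+\sqrt L\,\bigl(u\dd\theta^2+e^{-6s}v\dd\phi^2\bigr).
\end{equation}

\begin{lemma}\label{lem:smooth}
Formula \eqref{eq:slices} defines metrics on all of $\Sph^3$, jointly smooth in $s$ and the point. They satisfy $h_0=\gamma$ and $\mathrm dV_{h_s}=e^{-3s}\dd V_\gamma$.
\end{lemma}
\begin{proof}
Since $|\mathrm d\zeta_1|^2=\mathrm du^2/(4u)+u\dd\theta^2$ and $|\mathrm d\zeta_2|^2=\mathrm du^2/(4v)+v\dd\phi^2$, we have
\[
 \frac{h_s}{\sqrt L}=|\mathrm d\zeta_1|^2+e^{-6s}|\mathrm d\zeta_2|^2
   +\frac{L^{-3/2}-v-e^{-6s}u}{4uv}\dd u^2 .
\]
By \eqref{eq:profile} the last numerator vanishes at $u=0$ and at $u=1$, so the quotient is smooth in $(s,u)\in[0,\infty)\times[0,1]$. As $u=|\zeta_1|^2$ is a smooth function on $\Sph^3$, the right side is a smooth family of tensors on $\Sph^3$. It is positive definite on the circles $u=0$ and $u=1$ as well, because $\mathrm du=0$ there. Finally, $L\equiv1$ when $s=0$, and the three coefficients in \eqref{eq:slices} have product $e^{-6s}/4$.
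\end{proof}

\subsection{Ricci curvature and total scalar curvature}

\begin{lemma}\label{lem:slices}
For every $s\geq0$,
\[
 \Ric_{h_s}\geq h_s\qquad\text{and}\qquad
 \int_{\Sph^3}\Scal_{h_s}\dd V_{h_s}\geq4\pi^2e^s .
\]
\end{lemma}
\begin{proof}
On $0<u<1$ write $h_s=\mathrm dy^2+a^2\mathrm d\theta^2+b^2\mathrm d\phi^2$, where $y$ is arclength, $a=L^{1/4}\sqrt u$ and $b=e^{-3s}L^{1/4}\sqrt v$. The Ricci tensor of such a doubly warped product is diagonal, with eigenvalues~\cite[Section~4.2]{Petersen2016}
\[
 \lambda_\theta=-\frac{a_{yy}}a-\frac{a_yb_y}{ab},\qquad
 \lambda_\phi=-\frac{b_{yy}}b-\frac{a_yb_y}{ab},\qquad
 \lambda_y=-\frac{a_{yy}}a-\frac{b_{yy}}b .
\]
Since $\Delta f=(abf_y)_y/(ab)$ for a function $f$ of $y$, these formulas say that
\[
 \lambda_\theta=-\Delta\log a,\qquad \lambda_\phi=-\Delta\log b,\qquad
 \lambda_y=\lambda_\theta+\lambda_\phi+2\langle\nabla\log a,\nabla\log b\rangle .
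\]
In the coordinates $(u,\theta,\phi)$ the volume density is constant and $|\nabla u|^2=4uvL$, so $\Delta f=(4uvLf')'$. From $(\log a)'=\frac{L'}{4L}+\frac1{2u}$ and $(\log b)'=\frac{L'}{4L}-\frac1{2v}$ we get
\begin{gather*}
 4uvL(\log a)'=um+2vL,\qquad 4uvL(\log b)'=um-2uL,\\
 2\langle\nabla\log a,\nabla\log b\rangle=\Bigl(1+\frac{uL'}{2L}\Bigr)(m-2L).
\end{gather*}
Therefore
\begin{align*}
 \lambda_\theta&=2L-3m-um',\\
 \lambda_\phi&=2L-m-um'+2uL',\\
 \lambda_y&=2L-3m-2um'+uL'\Bigl(1+\frac m{2L}\Bigr).
\end{align*}
By \eqref{eq:profile}, each of these is at least $2L-3m\geq1$. By continuity, $\Ric_{h_s}\geq h_s$ on the whole sphere. In particular $\Scal_{h_s}\geq\lambda_\phi=(2uL-um)'$. Since $m(1)=0$,
\[
 \int_{\Sph^3}\Scal_{h_s}\dd V_{h_s}
 \geq2\pi^2e^{-3s}\bigl[2uL-um\bigr]_{u=0}^{u=1}=4\pi^2e^s .\qedhere
\]
\end{proof}

\section{The radial metric and its Ricci tensor}\label{sec:ambient}

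From now on a prime means $\mathrm d/\mathrm dr$. Let $\rho(r)=\frac12(r+\arctan r)$. For $r>0$,
\begin{equation}\label{eq:rho}
 \tfrac12r<\rho<r,\qquad \tfrac12<\rho'<1,\qquad \rho''<0,\qquad
 \text{and}\quad \rho'\leq\tfrac35\ \text{ if }r\geq2 .
\end{equation}
A dot means $\rho\,\mathrm d/\mathrm dr$. This is the derivative in the variable $t=\int_2^r\mathrm dx/\rho(x)$, which runs over $\R$ as $r$ runs over $(0,\infty)$.

\subsection{The speed along the path}
Let $A=\frac12h_s^{-1}\partial_sh_s$, a self-adjoint endomorphism of $T\Sph^3$. Its trace is the logarithmic derivative of the volume form, so Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:trace}
 \tr A=-3,\qquad \tr\partial_sA=0 .
\end{equation}
All norms below, and the divergence $(\divg A)_i=\nabla_jA^j{}_i$, refer to $h_s$. Endomorphisms carry the Hilbert--Schmidt norm. Because $\Sph^3$ is compact, we can fix a smooth nondecreasing function $C:[0,\infty)\to[1,\infty)$ with
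\begin{equation}\label{eq:C}
 |A|,\ |\partial_sA|,\ |\divg A|\leq C(s)\qquad\text{on }\Sph^3 .
\end{equation}
Set $\varepsilon=1/100$.

\begin{lemma}\label{lem:speed}
There is a smooth function $s(r)\geq0$ which vanishes for $r\leq2$, tends to infinity with $r$, and satisfies
\begin{equation}\label{eq:speed}
 0\leq\dot s\leq\varepsilon C(s)^{-2},\qquad
 -\varepsilon\dot s\leq\ddot s\leq\varepsilon C(s)^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
The smooth function $\delta(s)=\varepsilon\int_s^{s+1}C(x)^{-2}\dd x$ satisfies $0<\delta\leq\varepsilon C^{-2}$ and $-\varepsilon\leq\partial_s\delta\leq0$. Choose a smooth function $\chi(t)$ with $\chi=0$ for $t\leq0$, $\chi=1$ for $t\geq2$, and $0\leq\dot\chi\leq1$. Solve
\[
 \dot s=\chi(t)\,\delta(s),\qquad s=0\ \text{ for }t\leq0 .
\]
The right side is bounded, so the solution exists for all $t$. It is nondecreasing. If it were bounded, we would have $\dot s\geq\delta(\sup s)>0$ for all $t\geq2$, which is absurd. The bounds \eqref{eq:speed} follow from the equation and from $\ddot s=\dot\chi\,\delta+\chi\,(\partial_s\delta)\,\dot s$.
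\end{proof}

In polar coordinates on $\R^4$ we now define
\begin{equation}\label{eq:G}
 G=\mathrm dr^2+\rho(r)^2h_{s(r)} .
\end{equation}
For $r\leq2$ this is $\mathrm dr^2+\rho^2\gamma$. Since $\rho$ is smooth and odd with $\rho'(0)=1$, the metric is smooth at the origin~\cite[Section~1.4]{Petersen2016}, and hence on all of $\R^4$.

\subsection{The three blocks of the Ricci tensor}

\begin{lemma}\label{lem:blocks}
Let $r>0$, let $N=\rho\,\partial_r$, and let $X$ be tangent to $\Sph^3$. Then
\begin{align}
 \Ric_G(N,N)&=-3\rho\rho''+3\rho'\dot s+3\ddot s-\dot s^2|A|^2,\label{eq:radial}\\
 \Ric_G(N,X)&=\dot s\,(\divg A)(X),\label{eq:mixed}\\
 \Ric_G(X,X)&=\Ric_{h_s}(X,X)+\bigl(3\rho'\dot s-\rho\rho''-2(\rho')^2\bigr)|X|^2-h_s(EX,X),\label{eq:tangent}
\end{align}
where $E=(\ddot s+2\rho'\dot s-3\dot s^2)A+\dot s^2\partial_sA$.
\end{lemma}
\begin{proof}
For any metric $\mathrm dr^2+g_r$, put $P=\frac12g_r^{-1}\partial_rg_r$ and $H=\tr P$. The traced Riccati, Codazzi and Gauss equations~\cite[Section~3.2]{Petersen2016} give
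\begin{gather*}
 \Ric(\partial_r,\partial_r)=-\tr\partial_rP-\tr(P^2),\qquad
 \Ric(\partial_r,X)=(\divg P)(X)-X(H),\\
 \Ric(X,X)=\Ric_{g_r}(X,X)-g_r\bigl((\partial_rP+HP)X,X\bigr).
\end{gather*}
Here $g_r=\rho^2h_s$ has the same connection and the same Ricci tensor as $h_s$. Using \eqref{eq:trace}, we find
\begin{gather*}
 \rho P=\rho'\Id+\dot sA,\qquad \rho H=3(\rho'-\dot s),\qquad
 \rho^2\tr(P^2)=3(\rho')^2-6\rho'\dot s+\dot s^2|A|^2,\\
 \rho^2\partial_rP=\bigl(\rho\rho''-(\rho')^2\bigr)\Id+(\ddot s-\rho'\dot s)A+\dot s^2\partial_sA .
\end{gather*}
In particular $X(H)=0$. Substituting these expressions proves the three formulas.
\end{proof}

\begin{proposition}\label{prop:ricci}
We have $\Ric_G>0$ on $\R^4$, and $\Scal_G\geq\frac15\rho^{-2}\Scal_{h_{s(r)}}$ for $r\geq2$.
\end{proposition}
\begin{proof}
For $0<r\leq2$ the Ricci eigenvalues are $-3\rho''/\rho$ and $-\rho''/\rho+2(1-(\rho')^2)/\rho^2$. They are positive by \eqref{eq:rho}, and both tend to $3$ at the origin because $\rho=r-r^3/6+\cdots$. Now let $r\geq2$ and $X\neq0$. We insert \eqref{eq:rho}, \eqref{eq:C} and \eqref{eq:speed} into Lemma~\ref{lem:blocks}.

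\smallskip\noindent\emph{Radial direction.} We have $\rho''<0$ and $\dot s^2|A|^2\leq\varepsilon\dot s$, so \eqref{eq:radial} gives
\begin{equation}\label{eq:radialbound}
 \Ric_G(N,N)>\bigl(\tfrac32-3\varepsilon-\varepsilon\bigr)\dot s\geq\dot s\geq0 .
\end{equation}

\noindent\emph{Tangential directions.} Each of $|\ddot s|$, $\dot s$ and $\dot s^2$ is at most $\varepsilon/C(s)$, so $|E|\leq7\varepsilon$. Moreover $3\rho'\dot s-\rho\rho''\geq0$ and $2(\rho')^2+7\varepsilon\leq\frac{79}{100}<\frac45$. By \eqref{eq:tangent} and Lemma~\ref{lem:slices},
\begin{equation}\label{eq:tangentbound}
 \Ric_G(X,X)\geq\Ric_{h_s}(X,X)-\tfrac45|X|^2
 \geq\tfrac15\Ric_{h_s}(X,X)\geq\tfrac15|X|^2 .
\end{equation}

\noindent\emph{Mixed terms.} By \eqref{eq:mixed} and the last two estimates,
\[
 \Ric_G(N,X)^2\leq\dot s^2C(s)^2|X|^2\leq\varepsilon\dot s\,|X|^2<\Ric_G(N,N)\Ric_G(X,X).
\]
Thus $\Ric_G$ is positive definite on the span of $N$ and $X$. Every tangent vector lies in such a plane, so $\Ric_G>0$.

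Finally, $\rho^2\Scal_G=\Ric_G(N,N)+\sum_i\Ric_G(e_i,e_i)$ for an $h_s$-orthonormal basis $e_1,e_2,e_3$. The scalar curvature bound therefore follows from \eqref{eq:radialbound} and \eqref{eq:tangentbound}.
\end{proof}

\section{The pole and divergence on metric balls}\label{sec:balls}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the metric \eqref{eq:G}, whose Ricci curvature is positive by Proposition~\ref{prop:ricci}, and let $p$ be the origin.

\smallskip\noindent\emph{The pole.} By the form of $G$, the Euclidean rays from $p$ are unit-speed geodesics. Hence $\exp_p$ is the identity map of $\R^4$, and $p$ is a pole. By the Hopf--Rinow theorem, $G$ is complete and each point is joined to $p$ by a minimizing geodesic, which must be the radial one. So $B_p(R)=\{r<R\}$.

\smallskip\noindent\emph{The scalar integral.} We have $\mathrm dV_G=\rho^3\dd r\dd V_{h_{s(r)}}$, and $s(r)$ is nondecreasing. For $R\geq4$, Proposition~\ref{prop:ricci}, Lemma~\ref{lem:slices} and $\rho\geq r/2$ give
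\[
 \mathcal Q_{G,p}(R)\geq\frac{4\pi^2}{5R^2}\int_{R/2}^R\rho(r)\,e^{s(r)}\dd r
 \geq\frac{3\pi^2}{20}\,e^{s(R/2)}\longrightarrow+\infty .
\]

\noindent\emph{Volume and other centers.} By Lemma~\ref{lem:smooth}, and since $\rho\leq r$ and $s(r)\to\infty$,
\[
 \Vol_GB_p(R)=2\pi^2\int_0^R\rho(r)^3e^{-3s(r)}\dd r=o(R^4).
\]
If $q$ lies at distance $d<R$ from $p$, then $B_p(R-d)\subset B_q(R)\subset B_p(R+d)$. As $\Scal_G>0$, the first inclusion gives $\mathcal Q_{G,q}(R)\to+\infty$. The second gives $\AVR_q(G)=0$.
\end{proof}

\subsection{Higher dimensions}
For completeness we recall the product argument of~\cite[Remark~1.2]{HaoZhu2026} and~\cite[Proposition~5.2]{Cheng2026}. For $n\geq5$, let $G_n$ be the product of $G$ with the flat metric on $\R^{n-4}$. It is complete, its Ricci curvature is nonnegative, and $(p,0)$ is a pole. The ball of radius $R$ about $(q,z)$ contains the product of the balls of radius $R/2$ about $q$ and $z$. Hence
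\[
 \mathcal Q_{G_n,(q,z)}(R)\geq2^{2-n}\omega_{n-4}\,\mathcal Q_{G,q}(R/2)\longrightarrow+\infty .
\]

\end{document}
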